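\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\dO}{{\partial\Omega}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Regional fractional Laplacians in Lipschitz domains]{Regional fractional Laplacians:\\ $L^2$ boundary regularity in Lipschitz domains}
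\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish the $L^2$ theory of Dahlberg and of Jerison and Kenig for the regional fractional Laplacian $(-\Delta)^s_\Om$, for every $s\in(1/2,1)$ and every bounded Lipschitz domain $\Om\subset\R^N$. The Poisson kernel satisfies a reverse H\"older inequality with exponent $2$, and the Dirichlet problem is uniquely solvable in $L^p(\dO)$ for $2-\e<p<\infty$. A solution of the homogeneous equation has Neumann data in $L^2(\dO)$ if and only if it has Dirichlet data in $H^{2s-1}(\dO)$. A solution $v$ with zero boundary values and right hand side in $L^2(\Om)$ belongs to $H^t$ for all $t<2s-1/2$, which is optimal even in a ball, and $v/\operatorname{dist}(\cdot,\dO)^{2s-1}$ has a trace in $L^2(\dO)$. The classical Rellich identity is not available for this operator. We replace it by a nonlinear inequality which holds in arbitrary open sets.
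\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^N$, $N\ge2$, be a bounded connected open set with Lipschitz boundary, and let $s\in(1/2,1)$. Omitting the normalization constant, the regional fractional Laplacian and its bilinear form are
\[
Lu(x)=(-\Delta)^s_\Om u(x)=p.v.\int_\Om\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy,
\]
\[
\cE(u,\vp)=\frac12\iint_{\Om\times\Om}\frac{(u(x)-u(y))(\vp(x)-\vp(y))}{|x-y|^{N+2s}}\,dxdy .
\]
This operator generates the censored and the reflected stable processes of Bogdan, Burdzy and Chen \cite{BBC}. They reach $\dO$ exactly when $s>1/2$, and in this range Dirichlet and Neumann data are prescribed on $\dO$, as for the Laplacian.

For $f\in H^{-s}(\Om)$ and $g\in H^{s-1/2}(\dO)$, we denote by $v=\cG f\in H^s_0(\Om)$ and $u=\cP g\in H^s(\Om)$ the weak solutions of
\[
\begin{cases}Lv=f&\text{in }\Om,\\ v=0&\text{on }\dO,\end{cases}
\qquad\qquad
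\begin{cases}Lu=0&\text{in }\Om,\\ u=g&\text{on }\dO.\end{cases}
\]
By the maximum principle there are probability measures $\omega^x$ on $\dO$, the harmonic measures, such that $\cP g(x)=\int g\,d\omega^x$ for Lipschitz $g$. The Neumann data $\Lambda g$ of $\cP g$ are defined by
\[
\langle\Lambda g,\vp|_{\dO}\rangle=\cE(\cP g,\vp)\qquad\text{for all }\vp\in H^s(\Om).
\]

These objects are well understood when $\dO$ is smoother than Lipschitz. Put $\delta=\operatorname{dist}(\cdot,\dO)$. In $C^{1,1}$ domains, the decay rate $\delta^{2s-1}$, the Green function estimates and the Fatou theorem were obtained in \cite{BBC,CK,Kim}. Guan \cite{Guan} identified the Neumann data as a normal derivative of order $2s-1$. Fall \cite{Fall} classified the solutions in a half-space and proved that $v/\delta^{2s-1}$ is H\"older continuous up to the boundary of a $C^{1,\gamma}$ domain. Schauder estimates followed in \cite{FR}. In Lipschitz domains the literature provides a boundary Harnack inequality \cite{Guan2}, H\"older continuity for the Neumann problem \cite{AFR}, and the construction of $\Lambda$ as a self-adjoint operator \cite{Warma}.

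For the Laplacian, boundary regularity in Lipschitz domains is an $L^2$ theory. The Poisson kernel is square integrable \cite{Da77,JK80}, the Dirichlet-to-Neumann operator has domain $H^1(\dO)$ \cite{JK81}, and the optimal Sobolev regularity is known \cite{JK95}. For the fractional Laplacian of $\R^N$ with exterior conditions, Sobolev estimates are due to Borthagaray and Nochetto \cite{BN}, and Dahlberg's theorem was recently proved by Colombo, Fern\'andez-Real and Ros-Oton \cite{CFR}. See \cite{MY,KNW} for the exterior Neumann problem. These results do not transfer to $L$ by perturbation, because $L$ differs from $(-\Delta)^s$ by a potential of the critical size $\delta^{-2s}$, which changes the boundary exponent from $s$ to $2s-1$.

Our purpose is to prove the $L^2$ theory for $L$, with no restriction on $s\in(1/2,1)$, on the dimension or on the Lipschitz constant.

\subsection{Boundary regularity in the Dirichlet case}
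Let $\sigma$ be the surface measure and $\Delta_r(\xi)=B_r(\xi)\cap\dO$. We write $\av{g}_\Delta$ for the $\sigma$-average of $g$ on $\Delta$, and $\cN u$ for the nontangential maximal function of $u$.

\begin{theorem}\label{th:1}
There exist $A,C>1$ and $p_0\in(1,2)$, depending only on $s$ and $\Om$, with the following properties.
\begin{itemize}
\item[(i)] For every $x\in\Om$ we have $d\omega^x=k^x\,d\sigma$ with $k^x>0$ a.e., and
\[
\av{(k^x)^2}_{\Delta_r(\xi)}^{1/2}\le C\av{k^x}_{\Delta_r(\xi)}\qquad\text{for }\xi\in\dO,\quad 0<Ar\le|x-\xi| .
\]
\item[(ii)] Let $p_0<p<\infty$ and $h\in L^p(\dO)$. Then $u(x)=\cP h(x):=\int h\,d\omega^x$ is the only distributional solution $u\in C(\Om)\cap L^1(\Om)$ of $Lu=0$ such that $\cN u\in L^p(\dO)$ and $u\to h$ nontangentially a.e. Moreover $\|\cN u\|_{L^p(\dO)}\le C_p\|h\|_{L^p(\dO)}$.
\end{itemize}
\end{theorem}

This is the range of exponents that holds for the Laplacian. We do not know the best range for a fixed $s<1$. For the Poisson problem we obtain the following counterpart of the results of \cite{Fall}.

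\begin{theorem}\label{th:2}
Let $v=\cG f$, extended by zero outside $\Om$.
\begin{itemize}
\item[(i)] If $0<\theta<s-\frac12$, then $\|v\|_{H^{s+\theta}(\R^N)}\le C_\theta\|f\|_{H^{\theta-s}(\Om)}$.
\item[(ii)] If $f\in L^{\frac{2N}{N+1}}(\Om)$, there is a function $a$ with $\|a\|_{L^2(\dO)}\le C\|f\|_{L^{2N/(N+1)}(\Om)}$ and
\begin{equation}\label{eq:limit}
\lim_{r\to0}\frac1{r^{N+2s-1}}\int_{\Om\cap B_r(\xi)}|v-a(\xi)\delta^{2s-1}|\,dx=0\qquad\text{for a.e. }\xi\in\dO.
\end{equation}
Moreover $\int_\Om f\,\cP h\,dx=c_0\int_\dO ah\,d\sigma$ for all $h\in L^2(\dO)$, where $c_0=c_0(N,s)>0$.
\end{itemize}
\end{theorem}

The range of $\theta$ is optimal. Indeed, in a ball we have $v\ge c\delta^{2s-1}$ for every nonzero $0\le f\in C_c^\infty(\Om)$, see \cite{CK}, and then $v\notin H^{2s-1/2}(\R^N)$ by Hardy's inequality. So on this scale a Lipschitz boundary causes no loss of regularity. We also obtain the analogue of Dahlberg's area integral estimate \cite{Da80}.

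\begin{theorem}\label{th:3}
For every $h\in L^2(\dO)$ we have
\[
C^{-1}\|h\|_{L^2(\dO)}\le\|\cP h\|_{H^{1/2}(\Om)}\le C\|h\|_{L^2(\dO)}.
\]
\end{theorem}

\subsection{Boundary regularity in the Neumann case}
The next result identifies the domain of the Dirichlet-to-Neumann operator. It says that the normal and the tangential derivatives of order $2s-1$ of a solution have comparable $L^2$ norms.

\begin{theorem}\label{th:4}
Let $g\in H^{s-1/2}(\dO)$. Then $\Lambda g\in L^2(\dO)$ if and only if $g\in H^{2s-1}(\dO)$, and
\[
C^{-1}[g]_{H^{2s-1}(\dO)}\le\|\Lambda g\|_{L^2(\dO)}\le C[g]_{H^{2s-1}(\dO)}.
\]
The operator $\Lambda$ is an isomorphism from $H^{2s-1}(\dO)/\R$ onto the functions of $L^2(\dO)$ with mean zero.
\end{theorem}

\subsection{A nonlinear Rellich inequality}
The classical proofs test the equation with $\partial_Nv$. Here this fails already in a half-space, where $\delta^{-2s}v\,\partial_Nv\sim\delta^{2s-3}$ is not integrable. The test function has to be of order $2s-1$, and no constant may be lost in the half-space. The following theorem provides such a function.

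\begin{theorem}\label{th:R}
Let $\Om\subset\R^N$ be any open set and let $q=1/(1-s)$. Let $U\in H^s(\R^N)$ be nonnegative, bounded, compactly supported and zero outside $\Om$. For $\e>0$ put
\[
Q(x)=\e+\int_0^\infty U(x-te_N)^q\,dt,\qquad V=U^{q-1}Q^{1-2s}.
\]
Then $V\in H^s(\R^N)$ and $\cE(U,V)\ge0$.
\end{theorem}

For $U=(x_N)_+^{2s-1}$ and $\e=0$, the function $V$ is constant in the half-space. It plays the role that $\partial_NU$ plays when $s=1$.

To prove Theorem \ref{th:R}, we bound the integrand from below by an exact vertical derivative plus a function of the values of $\sqrt{UV}$ at the two points. The latter satisfies a Hardy inequality with exactly the constant needed to compensate the censoring. This Hardy inequality is a nonlinear relative of those of Bogdan--Dyda \cite{BD} and Loss--Sloane \cite{LS}, and we use a layer cake formula as in \cite{AL}. The other steps adapt known ideas: the comparison of harmonic measure and Green function \cite{CFMS}, Hardy--Stein identities \cite{BDL}, convex Bellman functions for weighted inequalities \cite{PV}, and the translation method of Savar\'e \cite{Sa}, which is also used in \cite{BN,MY,KNW}.

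After fixing notations in Section \ref{s:not}, we prove Theorem \ref{th:R} in Section \ref{s:R}. Section \ref{s:apriori} contains the a priori estimates near the boundary. The $L^2$ estimates for the Dirichlet and Neumann problems are the subject of Sections \ref{s:Dir} and \ref{s:Neu}. The proofs are completed in Section \ref{s:proofs}, with the help of a trace lemma proved in the Appendix.

\section{Notations}\label{s:not}

Throughout the paper,
\[
\beta=2s-1,\qquad K(x,y)=|x-y|^{-N-2s},\qquad \kappa(x)=\int_{\R^N\setminus\Om}K(x,y)\,dy\le C\delta(x)^{-2s}.
\]
We write $Du(x,y)=u(x)-u(y)$, and $[\,\cdot\,]_{H^t}$ for Gagliardo seminorms. Constants depend only on $s$ and $\Om$ unless stated otherwise.

We fix $r_0>0$ and $\ell\ge1$ such that, after a rigid motion taking any given $\xi\in\dO$ to $0$, we have $\Om\cap B_{r_0}=\{x_N>\gamma(x')\}\cap B_{r_0}$ with $\gamma$ $\ell$-Lipschitz. We let $\Gamma(\xi)=\{x\in\Om:|x-\xi|<4\ell\delta(x)\}$ and $\cN u(\xi)=\sup_{\Gamma(\xi)}|u|$. The Hardy--Littlewood maximal operator on $\dO$ is denoted by $\cM$.

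The space $H^s_0(\Om)$ is the kernel of the trace map, and it consists of the functions of $H^s(\R^N)$ that vanish outside $\Om$, see \cite{Gr}. By the Hardy inequality of \cite{Dy04},
\begin{equation}\label{eq:hardy}
\int_\Om u^2\delta^{-2s}\,dx+[u]_{H^s(\R^N)}^2\le C\,\cE(u,u)\qquad\text{for }u\in H^s_0(\Om).
\end{equation}
The Sobolev inequality and Stampacchia's truncation argument then give
\begin{equation}\label{eq:stamp}
\|\cG f\|_{L^\infty}\le C|\operatorname{supp}f|^{2s/N}\|f\|_{L^\infty}.
\end{equation}
With $(-\Delta)^s$ normalized like $L$, we have
\begin{equation}\label{eq:kappa}
(-\Delta)^s(u1_\Om)=Lu+\kappa u\qquad\text{in }\Om.
\end{equation}
Hence the interior estimates for $(-\Delta)^s$, see \cite[Section 2]{RS}, apply to $L$. In particular $u$ is smooth in $\Om$ if $Lu$ is.

Let $\cD_+$ be the set of nonzero, nonnegative $f\in C_c^\infty(\Om)$. For such $f$ we put $\mu_f=\int_\Om f(x)\omega^x\,dx$. If $\vp\in H^s(\Om)$ has a Lipschitz trace $g$, then $\cE(\cG f,\cP g)=0$, and therefore
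\begin{equation}\label{eq:green}
\cE(\cG f,\vp)=\int_\Om f\vp\,dx-\int_\dO g\,d\mu_f .
\end{equation}

For a convex $C^1$ function $\Theta$, let $R_\Theta(X,X')=\Theta(X')-\Theta(X)-\nabla\Theta(X)\cdot(X'-X)\ge0$. If $\mathbf u=(u_i)$ and $\vp\ge0$, expanding the integrands gives
\begin{equation}\label{eq:chain}
\iint_{\Om\times\Om}\vp(x)R_\Theta(\mathbf u(x),\mathbf u(y))K=\sum_i\cE\big(u_i,\vp\,\partial_i\Theta(\mathbf u)\big)-\cE(\Theta(\mathbf u),\vp),
\end{equation}
provided the arguments of $\cE$ belong to $H^s(\Om)$.

\section{The Rellich inequality}\label{s:R}

In this section $\Om$ is an arbitrary open set. The function $\varrho(t)=\sinh(\beta t)/\sinh t$ is positive and even. It decreases on $[0,\infty)$, because $t\coth t$ increases there. We define the even functions
\[
Y(b)=\beta\int_0^b\sinh(b-t)\,\varrho\Big(\frac t{2s}\Big)dt\ge0,\qquad
\Phi(a)=\beta\int_0^{2sa/\beta}\sinh(t-a)\,\varrho\Big(\frac t{2s}\Big)dt .
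\]

\begin{lemma}\label{lem:2pt}
For all $a,b\in\R$,
\[
\cosh a-\cosh(\beta(b-a))\ge\Phi(a)+\beta\int_0^b\sinh(a-t)\,\varrho\Big(\frac t{2s}\Big)dt .
\]
\end{lemma}
\begin{proof}
Both sides are invariant under $(a,b)\mapsto(-a,-b)$, so we may take $a\ge0$. Let
\[
R(z)=\cosh(\beta z)+\beta\int_0^{a+z}\sinh(a-t)\,\varrho\Big(\frac t{2s}\Big)dt .
\]
Since $R(a/\beta)=\cosh a-\Phi(a)$, we must show that $R$ is maximal at $a/\beta$. We have
\[
R'(z)=\beta\sinh z\,\Big[\varrho(z)-\varrho\Big(\frac{a+z}{2s}\Big)\Big].
\]
Thus $R'\ge0$ on $[0,a/\beta]$ and $R'\le0$ on $[a/\beta,\infty)$. Moreover, for $z\ge0$,
\[
\frac d{dz}\big(R(z)-R(-z)\big)=\beta\sinh z\,\Big[\varrho\Big(\frac{a-z}{2s}\Big)-\varrho\Big(\frac{a+z}{2s}\Big)\Big]\ge0,
\]
so that $R(-z)\le R(z)$.
\end{proof}

For positive arguments we put
\[
\cF(w_1,w_2)=w_1w_2\,\Phi\Big(\log\frac{w_1}{w_2}\Big),\qquad
\cY(Z_1,Z_2)=\sqrt{Z_1Z_2}\;Y\Big(\frac12\log\frac{Z_1}{Z_2}\Big).
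\]
With $b=\frac12\log(Z_1/Z_2)$, we have
\begin{equation}\label{eq:dY}
\partial_1\cY=\frac\beta2\int_0^be^{-t}\varrho\Big(\frac t{2s}\Big)dt,\qquad
\partial_2\cY=-\frac\beta2\int_0^be^{t}\varrho\Big(\frac t{2s}\Big)dt .
\end{equation}
Next, $\Phi'(a)=2s\sinh a-\beta\int_0^{2sa/\beta}\cosh(t-a)\varrho(\frac t{2s})\,dt$. Hence $\Phi(0)=\Phi'(0)=0$ and
\[
\nu(a):=\Phi''(a)-\Phi(a)=2s\Big(\cosh a-\sinh a\,\coth\frac a\beta\Big)=2s\,\frac{\sinh((1-\beta)a/\beta)}{\sinh(a/\beta)}>0 .
\]
Now $\cF$ and $\nabla\cF$ vanish on the diagonal, and $\partial_1\partial_2\cF=-\nu(\log(w_1/w_2))$. Therefore
\begin{equation}\label{eq:cake}
\cF(w_1,w_2)=\cF(w_2,w_1)=\iint_{w_2\le t'<t<w_1}\nu\Big(\log\frac t{t'}\Big)\,dt'dt\qquad\text{for }w_1\ge w_2 .
\end{equation}
We use this formula to define $\cF$ also for $w_2=0$. This gives $\cF(w_1,0)=\frac12w_1^2\int_0^\infty e^{-a}\nu(a)\,da$. Together with \eqref{eq:dY} we get, for all $Z_1,Z_2>0$,
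\begin{equation}\label{eq:edge}
\begin{split}
\cF(1,0)+\partial_1\cY(Z_1,Z_2)&\le s\beta\int_0^\infty\frac{e^{-\beta t}\sinh((1-\beta)t)+e^{-2st}\sinh(\beta t)}{\sinh t}\,dt\\
&=s\beta\int_0^\infty e^{-2\beta t}\,dt=\frac s2 .
\end{split}
\end{equation}

\begin{lemma}\label{lem:hardy}
Let $w\ge0$ vanish outside $\Om$, with $S:=\int_\Om\kappa w^2\,dx<\infty$. Then
\[
\iint_{\R^N\times\R^N}\cF(w(x),w(y))K\,dxdy\ge sS .
\]
\end{lemma}
\begin{proof}
For $0<t'<t$, let
\[
I(t',t)=\iint_{\{w(x)>t,\ w(y)\le t'\}}K\,dxdy,\qquad J(t)=\iint_{\{w(x)>t,\ y\notin\Om\}}K\,dxdy .
\]
Then $S=\int_0^\infty2tJ(t)\,dt$. Fix $\tau\in(0,1)$. Given a pair $(x,y)$ counted in $J(t)$, put $z=y+\tau(x-y)$. If $w(z)\le t'$, the pair $(x,z)$ is counted in $I(t',t)$. Otherwise $(z,y)$ is counted in $J(t')$. Since
\[
K(x,y)\,dxdy=(1-\tau)^{2s}K(x,z)\,dxdz=\tau^{2s}K(z,y)\,dzdy,
\]
we obtain $J(t)\le(1-\tau)^{2s}I(t',t)+\tau^{2s}J(t')$.

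We choose $t'=\lambda t$ with $\lambda=\tau^{\beta/2}$ and integrate against $2t\,dt$. As $\tau^{2s}\lambda^{-2}=\tau$, this gives
\[
\int_0^\infty2t\,I(\lambda t,t)\,dt\ge(1-\tau)^{-\beta}S .
\]
We also have $\nu(-\log\lambda)\,d\lambda=s\beta(\tau^{\beta-1}-1)(1-\tau)^{-1}d\tau$. By \eqref{eq:cake},
\[
\iint\cF K=\int_0^1\nu(-\log\lambda)\int_0^\infty2t\,I(\lambda t,t)\,dt\,d\lambda\ge sS\int_0^1\beta\,\frac{\tau^{\beta-1}-1}{(1-\tau)^{1+\beta}}\,d\tau .
\]
The last integrand is the derivative of $(\tau^\beta-1)(1-\tau)^{-\beta}$, so its integral is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:R}]
Since $q>2$, both $U^{q-1}$ and $U^q$ are in $H^s\cap L^\infty$. On the support of $U$, the function $Q-\e$ is an integral of translates of $U^q$ over a fixed bounded interval. By Minkowski's inequality it agrees there with a nonnegative function of $H^s\cap L^\infty$. Hence $V\in H^s(\R^N)$.

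Put $w=\sqrt{UV}$ and $Z=Q^{1-\beta}/(1-\beta)$. Since $q-2=q\beta$, we have
\[
\partial_NZ=w^2,\qquad\text{and}\qquad \frac UV=\Big(\frac{(1-\beta)Z}{w^2}\Big)^\beta\quad\text{where }U>0 .
\]
Let the indices $1$ and $2$ denote evaluation at $x$ and at $y$. We claim that
\begin{equation}\label{eq:point}
\begin{split}
&\tfrac12(U_1-U_2)(V_1-V_2)1_{\Om\times\Om}+\tfrac s2\big(w_1^21_{\{y\notin\Om\}}+w_2^21_{\{x\notin\Om\}}\big)\\
&\qquad\ge\cF(w_1,w_2)+w_1^2\,\partial_1\cY(Z_1,Z_2)+w_2^2\,\partial_2\cY(Z_1,Z_2).
\end{split}
\end{equation}
If $w_1w_2>0$, let $a=\log(w_1/w_2)$ and $b=\frac12\log(Z_1/Z_2)$. The left hand side equals
\[
w_1w_2\big[\cosh a-\cosh(\beta(b-a))\big].
\]
By \eqref{eq:dY}, the claim is then Lemma \ref{lem:2pt} multiplied by $w_1w_2$. If $w_2=0$, the left hand side is at least $\frac s2w_1^2$, and the claim follows from \eqref{eq:edge}. The case $w_1=0$ is symmetric.

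Take $y=x+h$ with $h$ fixed. The last two terms in \eqref{eq:point} are bounded and compactly supported in $x$, and their sum is $\partial_N[\cY(Z(x),Z(x+h))]$. Now $\cY\ge0$, and $\cY(Z(x),Z(x+h))=0$ when $x_N$ is very negative. So this sum has a nonnegative integral in $x$. We discard it, and then integrate against $|h|^{-N-2s}dh$:
\[
\cE(U,V)+s\int_\Om\kappa w^2\,dx\ge\iint_{\R^N\times\R^N}\cF(w(x),w(y))K\,dxdy .
\]
Finally $\int\kappa w^2\le C(\e,U)[U]^2_{H^s(\R^N)}<\infty$, and Lemma \ref{lem:hardy} gives $\cE(U,V)\ge0$.
\end{proof}

\section{A priori estimates near the boundary}\label{s:apriori}

From now on $\Om$ is a bounded Lipschitz domain. We measure the size of a function by
\[
T_{x,r}(u)=r^{2s}\int_\Om\frac{|u(y)|}{(r+|x-y|)^{N+2s}}\,dy .
\]
This quantity changes by a bounded factor if $r$ does, or if $x$ moves by $O(r)$. Moreover
\begin{equation}\label{eq:Tgrowth}
T_{x,r}(u)\le(r/t)^{2s}\,T_{x,t}(u)\qquad\text{for }t\le r.
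\end{equation}
In this section $\xi\in\dO$ and $r\le r_0$. The constants depend on $\Om$ only through $N$, $\ell$ and the constant in \eqref{eq:hardy}, so we are free to rescale.

\begin{lemma}\label{lem:lower}
Let $w\in H^s(\Om)\cap C(\Om)$ satisfy $w\ge0$ and $Lw\ge0$ in $\Om$. Then
\begin{equation}\label{eq:wH}
w(x)\ge c\,T_{x,\delta(x)}(w)\qquad\text{for }x\in\Om,
\end{equation}
\begin{equation}\label{eq:bil}
r^{N-2s}\,T_{\xi,r}(w)\,T_{\xi,r}(\cG f)\le C\int_\Om fw\,dx\qquad\text{for }f\in\cD_+ .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:kappa}, $w1_\Om$ is $s$-superharmonic in $\Om$. Comparison with its Poisson integral on $B_\rho(x)$, for $\rho<\delta(x)/2$, gives
\[
w(x)\ge c\rho^{2s}\int_{\Om\setminus B_\rho(x)}w(y)K(x,y)\,dy.
\]
Averaging over $\rho\in(0,\delta(x)/2)$ yields \eqref{eq:wH}.

Let $B\subset\Om\cap B_r(\xi)$ be a ball of radius $cr$ on which $\delta\ge cr$, and let $\zeta=r^{-2s}\cG1_B$. By \eqref{eq:stamp} we have $\zeta\le C$. By \eqref{eq:wH}, the function $\vp=(c\,T_{\xi,r}(w)\zeta-w)_+\in H^s_0(\Om)$ vanishes on $B$ if $c$ is small. Testing with $\vp$ gives $\cE(\vp,\vp)\le0$, so $\vp=0$. Therefore
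\[
\int_\Om fw\ge c\,T_{\xi,r}(w)\int_\Om f\zeta=c\,T_{\xi,r}(w)\,r^{-2s}\int_B\cG f .
\]
We conclude by applying \eqref{eq:wH} to $\cG f$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $0\le u\in H^s(\Om)$ solve $Lu=0$ in $\Om\cap B_{2r}(\xi)$, with zero trace on $\Delta_{2r}(\xi)$. Put $T=T_{\xi,r}(u)$. Then $u\le CT$ in $\Om\cap B_r(\xi)$. Moreover, for each $\tau>0$ there is $c_\tau>0$ such that
\[
|\{u\le\tau T\}\cap\Om\cap B_r(\xi)|\ge c_\tau r^N .
\]
\end{lemma}
\begin{proof}
We may take $\xi=0$ and $r=T=1$. Let $w=(u-\lambda)_+$ with $\lambda\ge0$, and let $\eta\in C^1_c(B_2)$. Then $\cE(w,\eta^2w)\le\cE(u,\eta^2w)=0$, while
\[
\cE(\eta w,\eta w)=\cE(w,\eta^2w)+\frac12\iint_{\Om\times\Om}w(x)w(y)(D\eta)^2K.
\]
By \eqref{eq:hardy}, the extension of $w$ by zero satisfies
\begin{equation}\label{eq:cacc}
\int_\Om(\eta w)^2\delta^{-2s}+[\eta w]^2_{H^s(\R^N)}\le C\iint_{\R^N\times\R^N}w(x)w(y)(D\eta)^2K .
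\end{equation}
This is the usual Caccioppoli inequality in $\R^N$. De Giorgi's iteration, as in \cite[Theorem 1.1]{DKP}, gives
\[
\sup_{B_\rho}u\le C(\rho'-\rho)^{-C}\big(\|u\|_{L^2(B_{\rho'})}+1\big)\qquad\text{for }1\le\rho<\rho'\le3/2.
\]
Since $\|u\|^2_{L^2(B_{\rho'})}\le C\sup_{B_{\rho'}}u$, Young's inequality and the standard iteration in the radii give $u\le C$ in $B_1$.

Now \eqref{eq:cacc} with $\lambda=0$ yields $\int_{\Om\cap B_{1/4}}u^2\delta^{-2s}\le C$. For small $t$, the set $\Om\cap B_{1/4}\cap\{\delta<t\}$ has measure at least $ct$. Its part where $u>\tau$ has measure at most $C\tau^{-2}t^{2s}$. As $2s>1$, it suffices to take $t$ small in terms of $\tau$.
\end{proof}

Let $g$ be Lipschitz with $1_{\Delta_{r/4}(\xi)}\le g\le1_{\Delta_{r/2}(\xi)}$. By Lemma \ref{lem:upper} applied to $1-\cP g$, we have $\cP g\ge1/2$ on a subset of $B_r(\xi)$ of measure $cr^N$. Hence
\begin{equation}\label{eq:bump}
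T_{\xi,r}(\cP g)\ge c .
\end{equation}
Taking $w=\cP g$ in \eqref{eq:bil}, we get
\begin{equation}\label{eq:flux-low}
r^{N-2s}\,T_{\xi,r}(\cG f)\le C\mu_f(\Delta_{r/2}(\xi))\qquad\text{for all }f\in\cD_+ .
\end{equation}
For the converse inequality we introduce the weight
\[
W_{\xi,r}(x)=\begin{cases}r^{\beta-N}\delta(x)^{-\beta}&\text{if }|x-\xi|<2r,\\ r^{2s}|x-\xi|^{-N-2s}&\text{otherwise.}\end{cases}
\]
Since $\beta<1$, we have $\int_\Om W_{\xi,r}\le C$.

\begin{lemma}\label{lem:comm}
Let $8r\le r_0$, let $f\in\cD_+$ vanish in $B_{8r}(\xi)$, and put $u=\cG f$. Let $\eta\in C^2_c(B_r(\xi))$ satisfy $|\nabla^m\eta|\le Cr^{-m}$ for $m\le2$. Then $L(\eta u)$ is the function
\[
F(x)=p.v.\int_\Om(\eta(x)-\eta(y))u(y)K(x,y)\,dy .
\]
It satisfies $|F|\le Cr^{N-2s}T_{\xi,r}(u)W_{\xi,r}$ in $\Om$, and
\begin{equation}\label{eq:balayage}
\int_\dO\eta h\,d\mu_f=\int_\Om F\,\cP h\,dx\qquad\text{for Lipschitz }h.
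\end{equation}
\end{lemma}
\begin{proof}
Take $\xi=0$ and $r=T_{\xi,r}(u)=1$. The bound for $|x|\ge2$ is clear. Lemma \ref{lem:upper} gives $u\le C$ in $B_4$. Since $2s>1$, \eqref{eq:kappa} and the interior estimates give $|\nabla u|\le C/\delta(x)$ in $B_{\delta(x)/4}(x)$, for $x\in\Om\cap B_2$. By symmetry this ball contributes at most $C\delta(x)^{1-2s}$ to $F(x)$. Its complement contributes at most $C+C\int_{\delta(x)/4}^1t^{-2s}dt$. This proves the bound, also for the truncated integrals.

For bounded $\vp\in H^s(\Om)$, truncation of the kernel and symmetrization now give
\[
\cE(\eta u,\vp)-\cE(u,\eta\vp)=\frac12\iint_{\Om\times\Om} D\eta\,\big(u(y)\vp(x)-u(x)\vp(y)\big)K=\int_\Om F\vp .
\]
We have $f\eta=0$. Taking $\vp\in C_c^\infty(\Om)$, we get $L(\eta u)=F$. Taking $\vp=\cP h$ and using \eqref{eq:green}, we get \eqref{eq:balayage}.
\end{proof}

From \eqref{eq:flux-low} and \eqref{eq:balayage} with $h=1$ we deduce that
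\begin{equation}\label{eq:flux}
\mu_f(\Delta_r(\xi))\approx r^{N-2s}\,T_{\xi,r}(\cG f)\qquad\text{if $16r\le r_0$ and $f=0$ in }B_{16r}(\xi).
\end{equation}

\section{The Dirichlet problem}\label{s:Dir}

\subsection{The reverse H\"older inequality}
Theorem \ref{th:R} enters through the following proposition.

\begin{proposition}\label{prop:L2}
Let $A=400\ell^2$ and $Ar\le r_0$. Let $f\in\cD_+$ vanish in $B_{Ar}(\xi)$. Then $\mu_f$ has a density $k_f$ with respect to $\sigma$ on $\Delta_r(\xi)$, and
\[
\av{k_f^2}_{\Delta_r(\xi)}^{1/2}\le Cr^{-\beta}\,T_{\xi,r}(\cG f).
\]
\end{proposition}
\begin{proof}
Let $u=\cG f$, and normalize $\xi=0$ and $r=T_{0,1}(u)=1$. We write the points of $\Om\cap B_{6\ell}$ as $x=\bar x+te_N$, where $\bar x=(x',\gamma(x'))$, $|x'|<6\ell$ and $0<t\le12\ell^2$. Then $\delta(x)\approx t$. For all $x'$ and $t$ in these ranges, put
\[
m_t(x')=t^{1-N}\mu_f(\Delta_t(\bar x)).
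\]
By \eqref{eq:flux} we have $T_{\bar x,t}(u)\approx t^\beta m_t(x')$. Lemma \ref{lem:upper}, \eqref{eq:wH} and Fubini's theorem give
\begin{equation}\label{eq:mt}
\sup_{\Om\cap B_t(\bar x)}u\approx u(\bar x+te_N)\approx t^\beta m_t(x'),\qquad\int_{|x'|<6\ell}m_t\,dx'\le C .
\end{equation}

Choose $\eta\in C_c^\infty(B_{6\ell})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{5\ell}$, and set $z=\eta u$. Then $z\le C$, and $|Lz|\le C\delta^{-\beta}$ on $\Om\cap B_{6\ell}$ by Lemma \ref{lem:comm}. For $1<p\le2$ we apply Theorem \ref{th:R} to $U=z^p$. Like $V$, the function $z^{p-1}V=z^{pq-1}Q^{-\beta}$ is bounded and lies in $H^s_0(\Om)$. By \eqref{eq:chain} with $\Theta(z)=z^p$,
\begin{equation}\label{eq:main}
\iint_{\Om\times\Om}V(x)R_\Theta(z(x),z(y))K=p\,\cE(z,z^{p-1}V)-\cE(U,V)\le C\int_\Om\delta^{-\beta}V .
\end{equation}
Here and below the constants do not depend on $p$ or $\e$.

We first bound the right hand side. Let $Q_0=Q-\e$. We have $1/q=(1-\beta)/2$ and $1/q'-\beta=1/q$. H\"older's inequality on a vertical segment gives
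\begin{align*}
\int_0^tV(\bar x+\tau e_N)\,d\tau&\le t^{1/q}\Big(\int_0^tQ^{-\beta q'}\partial_NQ\,d\tau\Big)^{1/q'}\le Ct^{1/q}Q_0(\bar x+te_N)^{1/q}\\
&\le Ct^{1-\beta}\sup_{B_t(\bar x)}U\le Ct\,m_t(x').
\end{align*}
Summing over dyadic $t$ and using \eqref{eq:mt}, we get $\int\delta^{-\beta}V\le C\sum_tt^{1-\beta}\le C$.

On the left of \eqref{eq:main} we let $\e\to0$, and we keep only the points $x=\bar x+te_N$ with $|x'|<2$ and $t<1$. For these points $z=u$ in $B_t(\bar x)$. By \eqref{eq:mt} we have $Q_0(x)\le CtU(x)^q$, so that
\[
\lim_{\e\to0}V(x)\ge c\,t^{-\beta}u(x)^p .
\]
By Lemma \ref{lem:upper}, $u(y)\le u(x)/2$ on a subset of $\Om\cap B_t(\bar x)$ of measure $ct^N$. For such $y$ we have $R_\Theta(u(x),u(y))\ge\frac18(p-1)u(x)^p$. Consequently
\[
(p-1)\int_0^1\int_{|x'|<2}u(\bar x+te_N)^{2p}\,t^{-2\beta-1}\,dx'dt\le C .
\]
By \eqref{eq:Tgrowth} and \eqref{eq:mt} we have $u(\bar x+te_N)\ge ct^{2s}\ge ct^2$. Thus
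\[
(p-1)\int_0^1t^{4(p-1)-1}\int_{|x'|<2}m_t^2\,dx'\,dt\le C .
\]
Letting $p\to1$, we find $\liminf_{t\to0}\int_{|x'|<2}m_t^2\,dx'\le C$.

Let $\mu'$ be the projection onto $\R^{N-1}$ of the restriction of $\mu_f$ to $\Delta_1(0)$. The average of $\mu'$ on the ball of radius $t/(2\ell)$ centred at $x'$ is at most $Cm_t(x')$, and it vanishes for $|x'|\ge2$. These averages are therefore bounded in $L^2$ along a sequence $t\to0$. Hence $\mu'$ has a density with $L^2$ norm at most $C$.
\end{proof}

In particular $d\mu_f=k_f\,d\sigma$ on all of $\dO$, for every $f\in\cD_+$. From now on we enlarge $A$ whenever needed, depending only on $s$ and $\Om$.

\begin{corollary}\label{cor:RH}
Each $\omega^x$ has a density $k^x$. If $Ar\le|x-\xi|$ and $w$ is as in Lemma \ref{lem:lower}, then
\begin{equation}\label{eq:kx}
T_{\xi,r}(w)\,\av{(k^x)^2}_{\Delta_r(\xi)}^{1/2}\le Cr^{1-N}w(x).
\end{equation}
Moreover there is $\e_0>0$ such that, with $\Delta=\Delta_r(\xi)$,
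\begin{equation}\label{eq:gehring}
\av{k^{2+\e_0}}_\Delta^{1/(2+\e_0)}\le C\av{k}_\Delta,\qquad\av{k^{-\e_0}}_\Delta\le C\av{k}_\Delta^{-\e_0}<\infty.
\end{equation}
This holds for $k=k^x$ if $Ar\le|x-\xi|$, and for $k=k_f$ if $Ar\le\operatorname{dist}(\xi,\operatorname{supp}f)$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:L2} and \eqref{eq:bil},
\[
T_{\xi,r}(w)\av{k_f^2}^{1/2}_{\Delta_r(\xi)}\le Cr^{1-N}\int_\Om fw .
\]
When $f$ runs through an approximate identity at $x$, the measures $\mu_f$ converge weakly to $\omega^x$. This gives the existence of $k^x$ and \eqref{eq:kx}.

Now take $w=\cP g$ as in \eqref{eq:bump}. It is positive by \eqref{eq:wH}. In both cases we obtain
\[
0<\av{k^2}_{\Delta_r(\xi)}^{1/2}\le C\av{k}_{\Delta_{r/2}(\xi)}.
\]
So in graph coordinates $k$ is locally a doubling weight satisfying a reverse H\"older inequality with exponent $2$. Gehring's lemma \cite{Ge} and the theory of $A_\infty$ weights \cite{CF} give \eqref{eq:gehring}.
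\end{proof}

Given $x\in\Om$ and a small $c>0$, we can cover $\dO$ by surface balls
\begin{equation}\label{eq:cover}
\Delta_i=\Delta_{r_i}(\xi_i),\qquad r_i=c|x-\xi_i|,
\end{equation}
in such a way that each dyadic interval contains a bounded number of the $r_i$. These balls have bounded overlap. If $x\in\Gamma(\xi)$, then $\Delta_i\subset\Delta_{Cr_i}(\xi)$. Let $p_0<2$ be the conjugate exponent of $2+\e_0$. H\"older's inequality and \eqref{eq:gehring} give
\[
\int|h|\,d\omega^x\le C\sum_i\omega^x(\Delta_i)\av{|h|^{p_0}}_{\Delta_i}^{1/p_0}\le C\big(\cM|h|^{p_0}(\xi)\big)^{1/p_0}.
\]
Therefore
\begin{equation}\label{eq:N}
\|\cN\cP h\|_{L^p(\dO)}\le C_p\|h\|_{L^p(\dO)}\qquad\text{for }p>p_0 .
\end{equation}

\subsection{Square function estimates}
For $x,y\in\Om$ and $a\in\R$ we put
\[
d(x,y)=\delta(x)+\delta(y)+|x-y|,\qquad [z]_a^2=\iint_{\Om\times\Om}(Dz)^2d^aK\,dxdy .
\]
Since $d\ge|x-y|$, we have $[z]_{H^{1/2}(\Om)}\le[z]_\beta$.

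In this subsection we fix one $f\in\cD_+$ and write $u=\cG f$, $\mu=\mu_f$ and $k=k_f$. We also fix $\vt\in(\frac1{2s},1)$ with $2/\vt\le2+\e_0$, and we let $\Theta(a,m)=a^2m^{-\vt}$ on $\R\times(0,\infty)$. Completing the square shows that the Hessian of $\Theta$ in the direction $(\dot a,\dot m)$ is at least $2\frac{1-\vt}{1+\vt}m^{-\vt}\dot a^2$. Hence $\Theta$ is convex and
\begin{equation}\label{eq:bell}
R_\Theta\big((a,m),(a',m')\big)\ge c\,(a-a')^2\max(m,m')^{-\vt}.
\end{equation}

\begin{proposition}\label{prop:S}
For Lipschitz $h$ we have $[\cP h]_\beta+\|\cP h\|_{L^2(\Om)}\le C\|h\|_{L^2(\dO)}$.
\end{proposition}
\begin{proof}
Let $H=\cP h$. The bound on $\|H\|_{L^2(\Om)}$ follows from \eqref{eq:N}. Let $\psi$ be a positive Lipschitz function on $\dO$ and $\Psi=\cP\psi$. We apply \eqref{eq:chain} with $\mathbf u=(H,\Psi)$ and $\vp=u$. The sum on its right vanishes, because $u\,\partial_i\Theta(\mathbf u)\in H^s_0(\Om)$. By \eqref{eq:green} and \eqref{eq:bell},
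\[
\iint_{\Om\times\Om}\frac{u(x)+u(y)}{\max(\Psi(x),\Psi(y))^\vt}\,(DH)^2K\le C\int_\dO h^2\psi^{-\vt}k\,d\sigma .
\]
We let $\psi\to\tau+k^{1/\vt}$ in $L^2$ and a.e., with $\psi\ge\tau>0$, and then we let $\tau\to0$. By Fatou's lemma the inequality persists for $\Psi(x)=\int k^{1/\vt}d\omega^x$, with right hand side $C\|h\|_{L^2(\dO)}^2$.

To estimate this $\Psi$ we use the covering \eqref{eq:cover}, and we put $T_i=T_{\xi_i,r_i}(u)$. By \eqref{eq:Tgrowth} and \eqref{eq:wH} we have $T_i\le C(r_i/\delta(x))^{2s}u(x)$. The Cauchy--Schwarz inequality on each $\Delta_i$, together with \eqref{eq:kx}, \eqref{eq:gehring} and \eqref{eq:flux}, gives
\[
\Psi(x)\le C\sum_i\frac{u(x)}{T_i}\Big(\frac{T_i}{r_i^\beta}\Big)^{1/\vt}\le C\Big(\frac{u(x)}{\delta(x)^\beta}\Big)^{1/\vt}\sum_i\Big(\frac{r_i}{\delta(x)}\Big)^{1/\vt-2s}\le C\Big(\frac{u(x)}{\delta(x)^\beta}\Big)^{1/\vt}.
\]
It follows that
\[
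\iint_{\Om\times\Om}\min(\delta(x),\delta(y))^\beta(DH)^2K\le C\|h\|^2_{L^2(\dO)} .
\]
This controls the part of $[H]_\beta^2$ where $|x-y|<\delta(x)/2$. Elsewhere $d\le6|x-y|$, so the remaining part is at most $C[H]^2_{H^{1/2}(\Om)}$. Finally, in a Lipschitz domain,
\[
[H]^2_{H^{1/2}(\Om)}\le C\iint_{|x-y|<\delta(x)/2}\frac{(DH)^2}{|x-y|^{N+1}}\,dxdy+C\|H\|^2_{L^2(\Om)},
\]
see \cite[Proposition 5]{Dy06} or \cite[Theorem 1.6]{PS}. Both terms on the right have already been bounded.
\end{proof}

\begin{proposition}\label{prop:rev}
For Lipschitz $h$ we have $\|h\|_{L^2(\dO)}\le C\|\cP h\|_{H^{1/2}(\Om)}$.
\end{proposition}
\begin{proof}
We extend $H=\cP h$ to $\R^N$ with comparable $H^{1/2}$ norm. It suffices to show that
\[
\Big|\int hg\,d\sigma\Big|\le C\|H\|_{H^{1/2}}\|g\|_{L^2}
\]
for bounded $g$ supported in $\Delta_{r_0/2}(\xi)$, $\xi\in\dO$. We work in the graph coordinates at $\xi$.

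Let $b\in C^2_c(\R^{N-1})$ be the tensor product of centred cubic B-splines. To $I=(j,i)$, with $j\ge j_0$ and $i\in\mathbb Z^{N-1}$, we associate $b_I(x')=b(2^jx'-i)$ and the boundary point $\xi_I$ above $2^{-j}i$. Here $j_0$ is large and fixed. For each generation $j$ the $b_I$ form a partition of unity. They satisfy the refinement relation
\[
b_I=\sum_Jc_{IJ}b_J,\qquad c_{IJ}\ge0,\qquad\sum_Ic_{IJ}=1,
\]
where $J$ runs over generation $j+1$. Below, $I$ is such that $\operatorname{supp}b_I$ meets $\operatorname{supp}g$, and $c_{IJ}>0$. Put
\[
m_I=\int b_I\,d\mu,\qquad\av{\phi}_I=\frac1{m_I}\int b_I\phi\,d\mu .
\]
Then $m_I\av\phi_I=\sum_Jc_{IJ}m_J\av\phi_J$. By \eqref{eq:flux} we have $m_J\approx m_I\approx\mu(\Delta_r(\xi_I))$ for $r\approx2^{-j}$.

\emph{Step 1.} Let $\phi=g/k$, $\psi=k^{-1/\vt}$ and $S_j=\sum_Im_I\Theta(\av\phi_I,\av\psi_I)$. By Jensen's inequality,
\[
0\le S_j\le\int\Theta(\phi,\psi)\,d\mu=\|g\|_{L^2}^2 .
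\]
By \eqref{eq:gehring}, both $\av\psi_I$ and $\av\psi_J$ are at most $C(2^{j(N-1)}m_J)^{-1/\vt}$. The linear terms cancel in $S_{j+1}-S_j$, so \eqref{eq:bell} gives
\begin{equation}\label{eq:st1}
\sum_j2^{j(N-1)}\sum_{I,J}c_{IJ}m_J^2\big(\av\phi_J-\av\phi_I\big)^2\le C\sum_j(S_{j+1}-S_j)\le C\|g\|_{L^2}^2 .
\end{equation}

\emph{Step 2.} Multiplying $b_I$ and $b_J$ by a cutoff in $x_N$, we obtain functions as in Lemma \ref{lem:comm} for the ball $B_r(\xi_I)$, with $r=C2^{-j}$, which equal $b_I$ and $b_J$ on the graph. Let $H_I$ be the mean of $H$ on $B=B_{2r}(\xi_I)$. By \eqref{eq:balayage} and the Cauchy--Schwarz inequality,
\begin{align*}
|\av h_I-H_I|^2+|\av h_J-H_I|^2&\le C\int_\Om|H-H_I|^2W_{\xi_I,r}\\
&\le Cr^{\beta-N}\iint_{B\times B}\frac{(DH)^2}{|x-y|^{N+\beta}}+Cr^{2s-N}\iint_{B\times\R^N}\frac{(DH)^2}{(r+|x-y|)^{N+2s}} .
\end{align*}
On $B$ we used the Poincar\'e inequality and the Hardy inequality of order $\beta/2<1/2$, which requires no boundary condition, see \cite[Section 1.4]{Gr}. We multiply by $r^{N-1}$ and sum. The balls of one generation have bounded overlap, and for dyadic $r$,
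\[
\sum_{4r\ge|x-y|}\frac{r^{\beta-1}}{|x-y|^{N+\beta}}+\sum_r\frac{r^\beta}{(r+|x-y|)^{N+2s}}\le\frac C{|x-y|^{N+1}} .
\]
Hence
\begin{equation}\label{eq:st2}
\sum_j2^{-j(N-1)}\sum_{I,J}c_{IJ}\big(\av h_J-\av h_I\big)^2\le C\|H\|^2_{H^{1/2}} .
\end{equation}
We also get $|\av h_I|\le C\|H\|_{H^{1/2}}$ in generation $j_0$.

\emph{Step 3.} Let $\Sigma_j=\sum_Im_I\av h_I\av\phi_I=\sum_I\av h_I\int b_Ig\,d\sigma$. Since $h$ is continuous, $\Sigma_j\to\int hg\,d\sigma$. Moreover $|\Sigma_{j_0}|\le C\|H\|_{H^{1/2}}\|g\|_{L^2}$ and
\[
\Sigma_{j+1}-\Sigma_j=\sum_{I,J}c_{IJ}m_J\big(\av h_J-\av h_I\big)\big(\av\phi_J-\av\phi_I\big).
\]
We conclude by \eqref{eq:st1}, \eqref{eq:st2} and the Cauchy--Schwarz inequality.
\end{proof}

\section{The Neumann problem}\label{s:Neu}

Let $\|\cdot\|$ and $(\cdot,\cdot)$ be the norm and the scalar product of $L^2(\Om\times\Om;K\,dxdy)$. Let $\Pi$ be the orthogonal projection onto $\{Dz:z\in H^s(\Om)\}$, which is closed by the Poincar\'e inequality. Thus $Dz=\Pi F$ means that $z$ solves the Neumann problem with data $F$ in divergence form.

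\begin{proposition}\label{prop:Neu}
We have $\|d^{-\beta/2}\Pi F\|\le C\|d^{-\beta/2}F\|$.
\end{proposition}
\begin{proof}
We show that
\begin{equation}\label{eq:layer}
\|1_{\{d\le t\}}\Pi F\|^2\le C(t/r)^s\qquad\text{if $\|F\|=1$ and $F=0$ on }\{d<r\}.
\end{equation}
This suffices. Indeed, let $E_j=\{2^{-j-1}\le d<2^{-j}\}$. By \eqref{eq:layer} and self-adjointness, the operator $1_{E_i}\Pi1_{E_j}$ has norm at most $C2^{-s|i-j|/2}$. Since $\beta<s$, Schur's test gives the proposition.

To prove \eqref{eq:layer}, we may assume $t\le cr$ with $c$ small. Write $\Pi F=Dz$. Then $\|Dz\|\le1$, and $z$ minimizes $\|Dz\|^2-2(F,Dz)$ over $H^s(\Om)$. Since $\Om$ is Lipschitz, there is a vector field $X\in C_c^\infty(\R^N;\R^N)$ such that $x+\tau X(x)\in\Om$ and $\delta(x+\tau X(x))\ge\tau$, for all $x\in\Om$ and all small $\tau>0$. Let $\chi:\R^N\to[0,1]$ be $8/r$-Lipschitz, equal to $1$ where $\delta\le r/8$ and to $0$ where $\delta\ge r/4$. Put
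\[
\Xi(x)=x+2t\chi(x)X(x).
\]
Then $\Xi-\mathrm{id}$ has Lipschitz constant at most $Ct/r$, and $\Xi(\Om)\subset\Om\cap\{\delta>t\}$. A change of variables gives
\[
\|D(z\circ\Xi)\|^2\le\|Dz\|^2-\|1_{\{d\le t\}}Dz\|^2+Ct/r .
\]
With $e=z\circ\Xi-z$, the minimality of $z$ yields
\[
\|1_{\{d\le t\}}Dz\|^2\le Ct/r+2|(F,De)|.
\]
If $e(x)\ne0$ and $d(x,y)\ge r$, then $|x-y|\ge r/4$. Therefore $|(F,De)|\le Cr^{-s}\|e\|_{L^2(\Om)}$. Finally,
\[
e(x)^2\le Ct^{-N}\int_{\Om\cap B_t(x)}\big(|z(\Xi(x))-z(y)|^2+|z(x)-z(y)|^2\big)\,dy ,
\]
and integration in $x$ gives $\|e\|_{L^2(\Om)}\le Ct^s\|Dz\|$. This proves \eqref{eq:layer}.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{th:1} (completed)]
Part (i) is contained in Corollary \ref{cor:RH}, and the estimate in (ii) is \eqref{eq:N}. By this estimate and density, it is enough to check the equation and the boundary values for Lipschitz $h$. The equation then holds by definition.

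Let $\tilde h$ be a Lipschitz extension of $h$ and $e=\cP h-\tilde h\in H_0^s(\Om)$. By \eqref{eq:hardy} and Fubini's theorem, $\int_{\Gamma(\xi)}e^2\delta^{-N}dx<\infty$ for a.e. $\xi$, and the same is true for cones of any larger aperture. Since $|\nabla e|\le C/\delta$, it follows that $e\to0$ nontangentially a.e.

For uniqueness, let $u$ be a solution with $h=0$, and let $f\in\cD_+$. For small $t$, choose balls $B_t(\xi_i)$ with bounded overlap and smooth functions $\eta_i$ as in Lemma \ref{lem:comm}, with $\sum\eta_i=1$ near $\dO$. Testing the equation with $(1-\sum\eta_i)\cG f\in C_c^\infty(\Om)$, and using Lemma \ref{lem:comm} and \eqref{eq:flux}, we get
\[
\Big|\int_\Om uf\Big|\le C\sum_i\mu_f(\Delta_t(\xi_i))\int_\Om|u|\,W_{\xi_i,t}.
\]
For $\rho>2t$, let $\cN_\rho u(\xi)$ be the supremum of $|u|$ on $\Gamma(\xi)\cap\{\delta<\rho\}$. Splitting into dyadic annuli, we find
\[
\int_\Om|u|\,W_{\xi_i,t}\le C\inf_{\Delta_t(\xi_i)}\cM(\cN_\rho u)+Ct^{2s}\rho^{-N-2s}\|u\|_{L^1(\Om)} .
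\]
Letting $t\to0$ gives $|\int uf|\le C\|k_f\|_{L^{p'}}\|\cN_\rho u\|_{L^p}$. Here $k_f\in L^{p'}$ by \eqref{eq:gehring}, and $\|\cN_\rho u\|_{L^p}\to0$ as $\rho\to0$ by dominated convergence. Hence $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3} (completed)]
This follows from Propositions \ref{prop:S} and \ref{prop:rev} by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2} (completed)]
By \eqref{eq:flux-low}, for $f\in\cD_+$ and $r\le r_0$,
\begin{equation}\label{eq:TM}
T_{\xi,r}(\cG f)\le Cr^\beta\cM k_f(\xi).
\end{equation}

(i) Let $\Om_t=\{x\in\Om:t/2<\delta(x)\le t\}$. We claim that
\begin{equation}\label{eq:GG}
\|1_{\Om_t}\,\cG\,1_{\Om_r}\|_{L^2\to L^2}\le Ct^{\beta+1/2}r^{1/2}\qquad\text{for }t\le r .
\end{equation}
For $t\ge cr$ this follows from \eqref{eq:hardy}. For $t<cr$ it suffices to consider $f\in\cD_+$ supported in $\{r/4<\delta<2r\}$. We have $\int k_fh\,d\sigma=\int f\,\cP h$, so \eqref{eq:N} gives $\|k_f\|_{L^2}\le Cr^{1/2}\|f\|_{L^2}$. By Lemma \ref{lem:upper} and \eqref{eq:TM}, $\cG f\le Ct^\beta\cM k_f(\xi)$ in $B_{2t}(\xi)$. Integrating over $\Om_t$ proves \eqref{eq:GG}.

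Now $t^{-s-\theta}\,t^{\beta+1/2}r^{1/2}\,r^{\theta-s}=(t/r)^{\beta/2-\theta}$, and $\theta<\beta/2$. So \eqref{eq:GG}, the symmetry of $\cG$ and Schur's test give
\begin{equation}\label{eq:weighted}
\|\delta^{-s-\theta}\cG\phi\|_{L^2(\Om)}\le C\|\delta^{s-\theta}\phi\|_{L^2(\Om)} .
\end{equation}
We combine this with two known facts. First, by \cite[Corollary 1.1]{BN}, if $z\in H^s_0(\Om)$ solves $(-\Delta)^sz=\phi$ in $\Om$ and $0<\theta<1/2$, then $\|z\|_{H^{s+\theta}(\R^N)}\le C\|\phi\|_{H^{\theta-s}(\Om)}$. Second, $\|\delta^{-t}z\|_{L^2}\le C\|z\|_{H^t(\R^N)}$ if $z=0$ outside $\Om$ and $1/2<t<3/2$, see \cite[Section 1.4.4]{Gr}.

Let $v_0\in H_0^s(\Om)$ solve $(-\Delta)^sv_0=f$ in $\Om$. Then $v=v_0+\cG(\kappa v_0)$ by \eqref{eq:kappa}. The two facts and \eqref{eq:weighted} give $\|\delta^{-s-\theta}v\|_{L^2}\le C\|f\|_{H^{\theta-s}}$. By the second fact with $t=s-\theta$ and duality, $\|\kappa v\|_{H^{\theta-s}}\le C\|f\|_{H^{\theta-s}}$. Since $(-\Delta)^sv=f+\kappa v$, the first fact concludes the proof of (i).

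(ii) Let $f\in\cD_+$. Theorem \ref{th:3}, the embedding $H^{1/2}(\Om)\subset L^{2N/(N-1)}(\Om)$ and \eqref{eq:TM} give
\[
\|k_f\|_{L^2(\dO)}+\Big\|\sup_{r\le r_0}r^{-N-\beta}\int_{B_r(\cdot)}|v|\,dx\Big\|_{L^2(\dO)}\le C\|f\|_{L^{2N/(N+1)}(\Om)} .
\]
By linearity and density, the map $f\mapsto k_f$ and this maximal inequality extend to all of $L^{2N/(N+1)}(\Om)$. It is therefore enough to prove \eqref{eq:limit} for $f\in\cD_+$, with $a=k_f/c_0$.

At a.e. $\xi$ we have $\cM k_f(\xi)<\infty$ and $k_f(\xi)>0$, the boundary has a tangent plane, and the rescalings of $\mu_f$ converge to $k_f(\xi)$ times the Lebesgue measure of this plane. Fix such a point. We may assume that $\xi=0$ and that $\Om/r$ converges to $\R^N_+$.

Let $v_r(x)=r^{-\beta}v(rx)$. By Lemma \ref{lem:upper}, \eqref{eq:TM} and the boundedness of $v$, we have $0\le v_r(x)\le C(\xi,f)|x|^\beta$. By \eqref{eq:cacc}, the functions $v_r$ are bounded in $H^s_{loc}(\R^N)$. By the interior estimates, every sequence $r\to0$ has a subsequence along which $v_r$ converges in $C^1_{loc}(\R^N_+)$ and in $L^1_{loc}(\R^N)$. The limit lies in $H^s_{loc}(\R^N)$, vanishes outside $\R^N_+$, grows with exponent less than $2s$, and solves the homogeneous regional equation in $\R^N_+$. By the Liouville theorem of Fall \cite[Lemma 6.2]{Fall}, any such function is of the form $a(x_N)_+^\beta$.

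To identify $a$, fix a radial $\eta\in C_c^\infty(B_1)$ with $\int_{\R^{N-1}}\eta\,dx'=1$. By \eqref{eq:balayage},
\[
r^{1-N}\int_\dO\eta(\cdot/r)\,d\mu_f=\int_{\Om/r}p.v.\int_{\R^N}(\eta(x)-\eta(y))v_r(y)K(x,y)\,dy\,dx .
\]
The left hand side tends to $k_f(\xi)$. The inner integrals on the right converge pointwise, and they are uniformly integrable by Lemma \ref{lem:comm}. Thus $k_f(\xi)=c_0a$ for a constant $c_0=c_0(N,s)$, which must be positive. So $a$ does not depend on the subsequence, and \eqref{eq:limit} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:4} (completed)]
Let $g$ and $h$ be Lipschitz, let $H=\cP h$, and let $\tilde g$ be the extension given by Lemma \ref{lem:trace} below. By Proposition \ref{prop:S},
\[
|\langle\Lambda g,h\rangle|=|\cE(\tilde g,H)|\le[\tilde g]_{-\beta}[H]_\beta\le C[g]_{H^\beta(\dO)}\|h\|_{L^2(\dO)} .
\]
By density, $\Lambda:H^\beta(\dO)/\R\to L^2(\dO)$ is bounded. Let $\Lambda^*$ be its adjoint.

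Next define $z$ by $Dz=\Pi(d^\beta DH)$. By Lemma \ref{lem:trace} and Proposition \ref{prop:Neu}, the trace of $z$ satisfies $[z]_{H^\beta(\dO)}\le C[z]_{-\beta}\le C[H]_\beta$. Hence
\[
[H]_\beta^2=(d^\beta DH,DH)=(Dz,DH)=2\langle\Lambda(z|_\dO),h\rangle\le C\|\Lambda^*h\|\,[H]_\beta .
\]
Proposition \ref{prop:rev} and the Poincar\'e inequality now give
\[
\inf_{c\in\R}\|h-c\|_{L^2(\dO)}\le C[H]_{H^{1/2}(\Om)}\le C[H]_\beta\le C\|\Lambda^*h\| .
\]
By density this holds for all $h\in L^2(\dO)$. By the closed range theorem, $\Lambda$ maps $H^\beta(\dO)/\R$ onto the functions with mean zero.

Finally, $\langle\Lambda g,g\rangle=\cE(\cP g,\cP g)$, so the kernel of $\Lambda$ in $H^{s-1/2}(\dO)$ consists of the constants. Thus $\Lambda$ is an isomorphism as claimed. If $g\in H^{s-1/2}(\dO)$ and $\Lambda g\in L^2(\dO)$, then $\Lambda g=\Lambda g_1$ for some $g_1\in H^\beta(\dO)$, and $g-g_1$ is constant.
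\end{proof}

\section{Appendix}

We prove here the trace and extension estimates used in the last proof. Recall that
\[
[g]^2_{H^\beta(\dO)}=\iint_{\dO\times\dO}\frac{|g(\xi)-g(\zeta)|^2}{|\xi-\zeta|^{N-1+2\beta}}\,d\sigma(\xi)d\sigma(\zeta).
\]

\begin{lemma}\label{lem:trace}
Every Lipschitz function $g$ on $\dO$ has a Lipschitz extension $\tilde g$ to $\Om$ with $[\tilde g]_{-\beta}\le C[g]_{H^\beta(\dO)}$. Conversely, the trace $g$ of any $z\in H^s(\Om)$ satisfies $[g]_{H^\beta(\dO)}\le C[z]_{-\beta}$.
\end{lemma}
\begin{proof}
Let $\phi(x,\xi)$ be the function $(2\delta(x)-|x-\xi|)_+$, normalized so that $\int\phi(x,\cdot)\,d\sigma=1$. Then $\phi\le C\delta^{1-N}$ and $|\nabla_x\phi|\le C\delta^{-N}$, and $|x-\xi|\approx\delta(x)$ on the support of $\phi$. The function $\tilde g(x)=\int\phi(x,\cdot)g\,d\sigma$ is a Lipschitz extension of $g$, and
\[
|\nabla\tilde g(x)|^2\le C\delta(x)^{-2N}\iint_{\xi,\zeta\in B_{2\delta(x)}(x)}|g(\xi)-g(\zeta)|^2\,d\sigma d\sigma .
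\]
The pairs with $|x-y|<\delta(x)/2$ contribute to $[\tilde g]^2_{-\beta}$ at most $C\int\delta^{1-2\beta}|\nabla\tilde g|^2$. By Fubini's theorem this is at most $C[g]^2_{H^\beta(\dO)}$. For the other pairs we have $K\le Cd^{-N-2s}$. We treat them by Jensen's inequality and the estimate
\[
\iint_{\Om\times\Om}\frac{\phi(x,\xi)\phi(y,\zeta)}{d(x,y)^{N+1+2\beta}}\,dxdy\le C\int_0^\infty\!\!\int_0^\infty\frac{dt\,dt'}{(|\xi-\zeta|+t+t')^{N+1+2\beta}}\le\frac C{|\xi-\zeta|^{N-1+2\beta}} .
\]

For the converse, let $r_j=2^{-j}\operatorname{diam}\Om$, and let $z_j(\xi)$ be the mean of $z$ on $\Om\cap B_{r_j}(\xi)$. Put
\[
e_j^2=r_j^{-N-1}\iint_{\{d\le5r_j\}}(Dz)^2\,dxdy,\qquad\text{so that}\qquad\sum_jr_j^{-2\beta}e_j^2\le C[z]^2_{-\beta}.
\]
By Jensen's inequality,
\[
\|z_{j+1}-z_j\|^2_{L^2(\dO)}+r_j^{1-N}\iint_{|\xi-\zeta|\le r_j}|z_j(\xi)-z_j(\zeta)|^2\,d\sigma d\sigma\le Ce_j^2 .
\]
Since $e_j\le Cr_j^{\beta/2}[z]_{H^s(\Om)}$ and smooth functions are dense in $H^s(\Om)$, we have $z_j\to g$ in $L^2(\dO)$. Therefore
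\[
[g]^2_{H^\beta(\dO)}\le C\sum_jr_j^{1-N-2\beta}\iint_{|\xi-\zeta|\le r_j}|g(\xi)-g(\zeta)|^2\,d\sigma d\sigma\le C\sum_jr_j^{-2\beta}\Big(\sum_{i\ge j}e_i\Big)^2 .
\]
The discrete Hardy inequality bounds the last sum by $C\sum_jr_j^{-2\beta}e_j^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} F.~J. Almgren and E.~H. Lieb, \emph{Symmetric decreasing rearrangement is sometimes continuous}, J. Amer. Math. Soc. 2 (1989).

\bibitem{AFR} A. Audrito, J.-C. Felipe-Navarro and X. Ros-Oton, \emph{The Neumann problem for the fractional Laplacian: regularity up to the boundary}, arXiv:2006.10026.

\bibitem{BBC} K. Bogdan, K. Burdzy and Z.-Q. Chen, \emph{Censored stable processes}, Probab. Theory Related Fields 127 (2003).

\bibitem{BD} K. Bogdan and B. Dyda, \emph{The best constant in a fractional Hardy inequality}, Math. Nachr. 284 (2011).

\bibitem{BDL} K. Bogdan, B. Dyda and T. Luks, \emph{On Hardy spaces of local and nonlocal operators}, Hiroshima Math. J. 44 (2014).

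\bibitem{BN} J.~P. Borthagaray and R.~H. Nochetto, \emph{Besov regularity for the Dirichlet integral fractional Laplacian in Lipschitz domains}, J. Funct. Anal. 284 (2023); numbering as in arXiv:2110.02801.

\bibitem{CFMS} L. Caffarelli, E. Fabes, S. Mortola and S. Salsa, \emph{Boundary behavior of nonnegative solutions of elliptic operators in divergence form}, Indiana Univ. Math. J. 30 (1981).

\bibitem{CK} Z.-Q. Chen and P. Kim, \emph{Green function estimate for censored stable processes}, Probab. Theory Related Fields 124 (2002).

\bibitem{CF} R. Coifman and C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. 51 (1974).

\bibitem{CFR} R. Colombo, X. Fern\'andez-Real and X. Ros-Oton, \emph{The fractional Laplacian in Lipschitz domains: Dahlberg's Theorem and $L^2$-solvability}, arXiv:2607.14909.

\bibitem{Da77} B. Dahlberg, \emph{Estimates of harmonic measure}, Arch. Rational Mech. Anal. 65 (1977).

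\bibitem{Da80} B. Dahlberg, \emph{Weighted norm inequalities for the Lusin area integral and the nontangential maximal functions for functions harmonic in a Lipschitz domain}, Studia Math. 67 (1980).

\bibitem{DKP} A. Di Castro, T. Kuusi and G. Palatucci, \emph{Local behavior of fractional $p$-minimizers}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016).

\bibitem{Dy04} B. Dyda, \emph{A fractional order Hardy inequality}, Illinois J. Math. 48 (2004).

\bibitem{Dy06} B. Dyda, \emph{On comparability of integral forms}, J. Math. Anal. Appl. 318 (2006).

\bibitem{Fall} M.~M. Fall, \emph{Regional fractional Laplacians: Boundary regularity}, arXiv:2007.04808.

\bibitem{FR} M.~M. Fall and X. Ros-Oton, \emph{Global Schauder theory for minimizers of the $H^s(\Omega)$ energy}, arXiv:2106.07593.

\bibitem{Ge} F.~W. Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. 130 (1973).

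\bibitem{Gr} P. Grisvard, \emph{Elliptic problems in nonsmooth domains}, Pitman, Boston, 1985.

\bibitem{Guan} Q.-Y. Guan, \emph{Integration by parts formula for regional fractional Laplacian}, Comm. Math. Phys. 266 (2006).

\bibitem{Guan2} Q.-Y. Guan, \emph{Boundary Harnack inequalities for regional fractional Laplacian}, arXiv:0705.1614.

\bibitem{JK80} D. Jerison and C. Kenig, \emph{An identity with applications to harmonic measure}, Bull. Amer. Math. Soc. 2 (1980).

\bibitem{JK81} D. Jerison and C. Kenig, \emph{The Neumann problem on Lipschitz domains}, Bull. Amer. Math. Soc. 4 (1981).

\bibitem{JK95} D. Jerison and C. Kenig, \emph{The inhomogeneous Dirichlet problem in Lipschitz domains}, J. Funct. Anal. 130 (1995).

\bibitem{KNW} K. Kim, S. Nowak and M. Weidner, \emph{Quantitative nonlocal homogenization without correctors}, arXiv:2612.39599.

\bibitem{Kim} P. Kim, \emph{Fatou's theorem for censored stable processes}, Stochastic Process. Appl. 108 (2003).

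\bibitem{LS} M. Loss and C. Sloane, \emph{Hardy inequalities for fractional integrals on general domains}, J. Funct. Anal. 259 (2010).

\bibitem{MY} W. Ma and S. Yang, \emph{Solvability of $L^2$-Neumann problems for fractional Laplace equations on bounded Lipschitz domains}, arXiv:2611.15103.

\bibitem{PV} S. Petermichl and A. Volberg, \emph{Heating of the Ahlfors--Beurling operator: weakly quasiregular maps on the plane are quasiregular}, Duke Math. J. 112 (2002).

\bibitem{PS} M. Prats and E. Saksman, \emph{A $T(1)$ theorem for fractional Sobolev spaces on domains}, J. Geom. Anal. 27 (2017).

\bibitem{RS} X. Ros-Oton and J. Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. 101 (2014).

\bibitem{Sa} G. Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. 152 (1998).

\bibitem{Warma} M. Warma, \emph{A fractional Dirichlet-to-Neumann operator on bounded Lipschitz domains}, Commun. Pure Appl. Anal. 14 (2015).

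\end{thebibliography}

\end{document}
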